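\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\LAM}{{\bf\Lambda}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Projective models and the Borcherds $\Phi$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi, Mukai and Yoshikawa expressed the Borcherds $\Phi$-function by resultants and a period for one projective model of Enriques surfaces. We give such expressions, with exact constants, for every polarization and for every system of equations. The latter extends to the analytic torsion of Enriques manifolds of every dimension and index.
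\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Borcherds $\Phi$-function \cite{Bo} is an automorphic form of weight $4$ which does for Enriques surfaces what $\eta^{24}$ does for elliptic curves. The counterpart of the expression $g_2^3-27g_3^2$ was found by Kawaguchi--Mukai--Yoshikawa \cite{KMY}. Let $X\subset\PP^5$ be a $K3$ surface with equations $A_i(x)+B_i(y)=0$ $(i=0,1,2)$, where $A_i,B_i$ are ternary quadratic forms, and suppose that $\iota(x,y)=(x,-y)$ acts freely on $X$. Let $\omega$ be the residue of these equations and let $R$ denote the resultant. They proved that $Y=X/\iota$ satisfies
\begin{equation}\label{eq:KMY}
\|\Phi(Y)\|^2=|R(A)R(B)|\left(\frac{2}{\pi^4}\int_X\omega\wedge\overline\omega\right)^4,
\end{equation}
where $\|\cdot\|$ is the Petersson norm, and they refined this to a formula for $\Phi^2$.

Formula \eqref{eq:KMY} requires $Y$ to be presented in this particular model of degree $4$, and it concerns surfaces only. Our aim is to remove both restrictions.

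We begin with an arbitrary polarization. Let $Y$ be an Enriques surface with at most rational double points (RDP's), let $X$ be its $K3$ cover with involution $\iota$, and let $\omega$ be a non-zero canonical form on $X$. Let $L$ be an ample line bundle on $Y$ with $L^2=2n$, and let $\Lc$ be its pullback to $X$. The eigenspaces $V_\pm\subset H^0(X,\Lc)$ of $\iota$ have dimension $n+1$. Choose bases $x_0,\dots,x_n$ of $V_+$ and $y_0,\dots,y_n$ of $V_-$ such that the subschemes $\{x_0=x_1=0\}$ and $\{y_0=y_1=0\}$ of $X$ are finite. This is always possible (Lemma~\ref{lem:mobile}).

Suppose that the first subscheme is reduced, and let $P_1,\dots,P_{2n}$ represent its $\iota$-orbits. Trivialize $\Lc$ near $P_j$ and write $dx_0\wedge dx_1=J_j\,\omega$ at $P_j$. We number the points so that the denominator below is non-zero, and put
\begin{equation}\label{eq:Gamma}
\Gamma_+=\frac{J_1\cdots J_{n+1}}{J_{n+2}\cdots J_{2n}}
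\left(\frac{\det\bigl(x_i(P_j)\bigr)_{2\le i\le n,\ n+2\le j\le 2n}}
{\det\bigl(y_i(P_j)\bigr)_{0\le i\le n,\ 1\le j\le n+1}}\right)^2 .
\end{equation}
For a non-reduced subscheme, $\Gamma_+$ is defined by Grothendieck residues (Sect.~\ref{sec:residue}). Exchanging $x$ and $y$ defines $\Gamma_-$. We regard $\Phi$ as a homogeneous function of degree $-4$ on the cone over the period domain.

\begin{theorem}\label{thm:1}
For every polarized Enriques surface $(Y,L)$ with at most RDP's and every marking $\alpha$,
$$
\Phi(\alpha(\omega))=\pm\pi^{-8}\,\Gamma_+\Gamma_- .
$$
In particular,
$$
\|\Phi(Y)\|=|\Gamma_+\Gamma_-|\left(\frac1{2\pi^4}\int_X\omega\wedge\overline\omega\right)^2 .
$$
\end{theorem}

In the tube domain attached to an isotropic cycle $\gamma$, the value of $\Phi$ is therefore $\pm\Gamma_+\Gamma_-(\pi^{-2}\int_\gamma\omega)^4$. The constant does not depend on $L$. The sign cannot be removed, since $\Phi$ changes sign under some changes of marking. For the model in \eqref{eq:KMY} one finds $\Gamma_+^2=16R(B)$ and $\Gamma_-^2=16R(A)$.

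Next we consider arbitrary equations. The resultants in \eqref{eq:KMY} come from restricting the equations to the two planes fixed by $\iota$. In general one has to restrict the syzygies as well. Let $\iota(x,y)=(x,-y)$ act on a projective space with $n_+$ coordinates $x$ and $n_-$ coordinates $y$, and let $X$ be an invariant subvariety of dimension $d$ with rational singularities and without fixed points. Let $F$ be a finite equivariant graded free resolution of its homogeneous coordinate ring, with homogeneous bases consisting of eigenvectors.

For $k\gg0$ the degree $k$ parts of $F|_{y=0}$ and $F|_{x=0}$ are exact complexes with monomial bases. Their $\pm$-eigenspaces thus have determinants in the sense of Cayley. We shall see that
$$
P_+(k)=\log\left|\frac{\det(F|_{y=0})_k^+}{\det(F|_{y=0})_k^-}\right|,
\qquad
P_-(k)=(-1)^k\log\left|\frac{\det(F|_{x=0})_k^+}{\det(F|_{x=0})_k^-}\right|
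$$
are polynomials in $k\gg0$. Put $(TP)(k)=P(k-1)$. The operator $1+T$ is invertible on polynomials, and we define the \emph{resultants of $F$} by
\begin{equation}\label{eq:RF}
\log R_\pm(F)=2^{d+1}\bigl((1+T)^{-n_\mp}P_\pm\bigr)(0).
\end{equation}
Each is a finite product of rational powers of absolute values of minors. In the next two theorems, the bases of $F$ also determine a canonical form $\omega_F$ up to sign (Sect.~\ref{sec:Ricci}). For a complete intersection with its Koszul complex, this form is the residue of the equations.

\begin{theorem}\label{thm:2}
If $X$ is a $K3$ surface with at most RDP's and $Y=X/\iota$, then
$$
\|\Phi(Y)\|^2=R_+(F)R_-(F)\left(\frac2{\pi^4}\int_X\omega_F\wedge\overline{\omega}_F\right)^4 .
$$
\end{theorem}

For three quadrics in $\PP^5$ this is \eqref{eq:KMY}. In higher dimension the place of $\Phi$ is taken by the Ray--Singer analytic torsion $\tau(Y)$, as proposed by Yoshikawa \cite{Y19}.

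\begin{theorem}\label{thm:3}
Suppose that $X$ is smooth of even dimension $d$, with $K_X\cong\OO_X$ and $H^q(\OO_X)=0$ for $0<q<d$. Then, for every Ricci-flat K\"ahler metric on $Y=X/\iota$,
$$
\bigl(\tau(Y)^2\Vol(X)\bigr)^{-2^d}
=R_+(F)R_-(F)\left(\frac1{(2\pi)^{2d}}\int_X\omega_F\wedge\overline\omega_F\right)^{2^d}.
$$
\end{theorem}

More generally, Corollary~\ref{cor:Ricci} computes $\tau(Y)$ for every Ricci-flat projective manifold of even dimension. This includes the Enriques manifolds of \cite{BNS}, \cite{OS}, whatever their index. For surfaces, Yoshikawa \cite[Th.\,8.3]{Y04} proved that $\tau(Y)\Vol(Y)^{1/2}$ is a constant multiple of $\|\Phi(Y)\|^{-1/4}$; see \cite[Sect.\,4]{AE} for a recent application. Theorems~\ref{thm:2} and \ref{thm:3} show that this constant is $4$.

Let us describe the relation to other work. Pappas \cite{Pa} deduced from the Riemann--Roch theorem that the Hodge bundle of a family of Enriques surfaces is torsion, and Maillot--R\"ossler \cite{MR} obtained an arithmetic precursor of \eqref{eq:KMY}. For intersections of quadrics in higher dimension, a resultant formula with an undetermined constant is, to our knowledge, due to Yoshikawa (cf.\ the announcement \cite{Y19}). In that case we claim only the constant and the phase (Proposition~\ref{prop:quadrics}). Trivializing determinants of cohomology by multilinearity is an idea of Deligne and Ducrot \cite{Du}, applied to coverings in \cite{CPT} and to involutions in \cite{Ro}; for the comparison with Quillen norms up to constants, see \cite{BS}. Theorem~\ref{thm:loc} is an explicit localization formula in the spirit of K\"ohler--R\"ossler \cite{KR}.

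The proofs rest on the fact that the anomalies of Quillen norms cancel between a vector bundle and its twist by a torsion line bundle. Koszul complexes then give exact linear relations between norms. From them we construct a pluricanonical form $\varXi$ which is independent of the model and can be evaluated in each model. The theorem of \cite{KMY} is used once, to identify $\varXi$ with a multiple of $\Phi$.

The plan is as follows. Section 2 collects what we need about $\Phi$ and Quillen norms. Section 3 constructs $\varXi$. Section 4 proves Theorem~\ref{thm:3}, and Section 5 proves Theorems~\ref{thm:1} and \ref{thm:2}. Section 6 treats three classical models.

\section{The Borcherds $\Phi$-function and Quillen norms}

\subsection{The Borcherds $\Phi$-function}
We use the normalization of \cite[Sect.\,2]{KMY}. Let $\LAM={\mathbb U}(2)\oplus{\mathbb U}\oplus{\mathbb E}_8(2)$, and let $\Omega^+_\LAM$ be the chosen component of
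$$
\{[\eta]\in\PP(\LAM\otimes\CC);\ \langle\eta,\eta\rangle=0,\ \langle\eta,\bar\eta\rangle>0\}.
$$
The function $\Phi$ is holomorphic and homogeneous of degree $-4$ on the cone over $\Omega^+_\LAM$. Its square is $O^+(\LAM)$-invariant, and its expansion at the level $1$ cusp has constant term $1$.

A \emph{marking} of $Y=X/\iota$ is an isometry $\alpha$ from the anti-invariant part of $H^2(X,\ZZ)$ to $\LAM$ with $[\alpha(\omega)]\in\Omega^+_\LAM$. If there are RDP's, we use the minimal resolution. The Petersson norm is given by
\begin{equation}\label{eq:Pet}
\|\Phi(Y)\|=|\Phi(\alpha(\omega))|\left(\frac12\int_X\omega\wedge\overline\omega\right)^2 .
\end{equation}
By homogeneity, \cite[Th.\,1.2]{KMY} can be stated as follows.

\begin{theorem}[Kawaguchi--Mukai--Yoshikawa]\label{thm:KMY}
For a smooth $X\subset\PP^5$ as in \eqref{eq:KMY},
$\Phi(\alpha(\omega))^2=(2/\pi^2)^8R(A)R(B)$.
\end{theorem}

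The quotients of these smooth surfaces are dense in the moduli space of Enriques surfaces \cite[Sect.\,3]{KMY}.

\subsection{Determinants of cohomology}\label{sec:det}
From here to the end of Section 3, $Y$ is a complex projective variety of dimension $d\ge1$ with rational singularities. In particular it is Cohen--Macaulay. We fix a line bundle $N$ of finite order $r$ and an isomorphism $N^r\cong\OO_Y$. Let $\mu\subset\CC^*$ be generated by $-1$ and the $r$-th roots of unity.

Call a coherent sheaf $\Fc$ \emph{perfect} if it has a finite locally free resolution, and put
$$
\lambda(\Fc)=\bigotimes_q\bigl(\det H^q(Y,\Fc)\bigr)^{(-1)^q},
\qquad
D(\Fc)=\lambda(\Fc)\otimes\lambda(\Fc\otimes N)^{-1}.
$$
By Knudsen--Mumford \cite{KM}, these lines are multiplicative in exact sequences and invariant under quasi-isomorphisms, compatibly with filtrations and base change. All such identifications are taken up to sign.

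The isomorphism $N^r\cong\OO_Y$ gives a generator
$$
t(\Fc)\in\bigotimes_{i=0}^{r-1}D(\Fc\otimes N^i)=\lambda(\Fc)\otimes\lambda(\Fc\otimes N^r)^{-1}.
$$
If $\Fc$ has finite support, choose an analytic frame $\theta$ of $N$ near the support with $\theta^r=1$. The resulting isomorphism $\Fc\cong\Fc\otimes N$ gives a generator $1_\Fc\in D(\Fc)$, well defined modulo $\mu$. It is multiplicative in exact sequences, and
\begin{equation}\label{eq:t}
\bigotimes_{i=0}^{r-1}1_{\Fc\otimes N^i}=t(\Fc)\quad\text{modulo }\mu.
\end{equation}

\subsection{Quillen norms}
Let $E$ be a holomorphic Hermitian vector bundle on a compact K\"ahler manifold. We use the Riemannian volume and $L^2$-norms. Let $\zeta_q(s)$ be the spectral zeta function of $(\bar\partial+\bar\partial^*)^2$ on $E$-valued $(0,q)$-forms. The analytic torsion and the Quillen norm on $\lambda(E)$ are
$$
\tau(E)=\exp\Bigl(-\sum_q(-1)^qq\,\zeta_q'(0)\Bigr),
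\qquad
\|\cdot\|_Q^2=\tau(E)\,\|\cdot\|_{L^2}^2 .
$$
For smooth $Y$ we write $\tau(Y)=\tau(\OO_Y)$.

We use the anomaly formulas of Bismut--Gillet--Soul\'e \cite[Ths.\,0.2, 0.3]{BGS}. Up to universal factors, a change of K\"ahler metric changes $\log\|\cdot\|_Q$ by $\int\widetilde{\rm Td}\cdot{\rm ch}(E)$, and the logarithm of the norm of the isomorphism induced by a short exact sequence $\mathcal E$ of Hermitian bundles is $\int{\rm Td}\cdot\widetilde{\rm ch}(\mathcal E)$. Here tildes denote Bott--Chern classes.

Fix a projective resolution $\rho\colon\widetilde Y\to Y$ with a K\"ahler metric, taking $\rho={\rm id}$ if $Y$ is smooth. Give $N$ the flat metric for which $N^r\cong\OO_Y$ is an isometry. For a vector bundle $E$ on $Y$ we have $\lambda(E)=\lambda(\rho^*E)$, so a Hermitian metric on $\rho^*E$ defines a Quillen norm on $D(E)$.

\begin{proposition}\label{prop:norm}
This norm is independent of the Hermitian and K\"ahler metrics. It extends to $D(\Fc)$ for all perfect $\Fc$ so that the following hold.
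\begin{itemize}
\item[(1)] Isomorphisms and exact sequences induce isometries.
\item[(2)] $\|t(\Fc)\|_Q=1$.
\item[(3)] $\|1_\Fc\|_Q=1$ if $\Fc$ has finite support.
\end{itemize}
\end{proposition}

\begin{proof}
The Chern character form of $N$ is $1$. Hence tensoring with $N$ changes neither anomaly, and both cancel in $D$. This proves the independence, and (1) for vector bundles. Assertion (2) for vector bundles is immediate.

Define the norm on $D(\Fc)$ by a finite locally free resolution. Any two resolutions are termwise quotients of a third. The kernels are bounded exact complexes of vector bundles, so the norm is independent of the resolution. A short exact sequence of perfect sheaves has a short exact sequence of resolutions. Thus (1) and (2) hold in general.

If $\Fc$ has finite support, the sheaves $\Fc\otimes N^i$ are all isomorphic, so the factors in \eqref{eq:t} have the same norm. By (2), this norm is $1$.
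\end{proof}

\section{A canonical generator attached to a torsion line bundle}

\subsection{Koszul complexes}
We write $\Pic(Y)$ additively and put $\nu=[N]$. For a line bundle $M$ we have $\chi(M)=\chi(M\otimes N)$, so scalar automorphisms of $M$ act trivially on $D(M)$. Hence the line $D(m)$ is well defined for $m\in\Pic(Y)$. The generator $t(m)\in\bigotimes_{i\in\ZZ/r}D(m+i\nu)$ depends only on $m$ modulo $\nu$.

Call $a=(a_1,\dots,a_d)\in\Pic(Y)^d$ \emph{proper} if there are sections $s_j$ of $a_j$ such that, for every $k$, the common zero set of any $k$ of them is empty or has codimension $k$. This is a Zariski open condition on $s=(s_j)$. The Koszul complex of $s$ then resolves $\OO_Z$, where $Z$ is the finite zero scheme of $s$. So $1_{\OO_Z(m)}$ defines an element
$$
\kappa_a(m)\in\bigotimes_{I\subset\{1,\dots,d\}}D\Bigl(m-\sum_{j\in I}a_j\Bigr)^{(-1)^{|I|}}
\quad\text{modulo }\mu .
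$$

\begin{lemma}\label{lem:kappa}
The element $\kappa_a(m)$ has norm $1$ and is independent of $s$.
\end{lemma}

\begin{proof}
The norm is $1$ by Proposition~\ref{prop:norm}. The schemes $Z$ form a finite flat family over the connected space of allowed $s$, and a frame $\theta$ chosen for one $s$ serves for all nearby $s$. By base change, $\kappa_a(m)^{2r}$ is a holomorphic function of $s$ with values in a fixed line. Having constant norm, it is constant.
\end{proof}

Since $\nu$ has order exactly $r$, we can choose generators $e(m)\in D(m)$ such that $\bigotimes_ie(m+i\nu)=t(m)$ for all $m$. Let $\phi_a(m)\in\CC^*/\mu$ be the coefficient of $\kappa_a(m)$ with respect to these generators. We write the group $\CC^*/\mu$ additively.

\begin{lemma}\label{lem:rel}
The function $\phi_a$ is symmetric in $a_1,\dots,a_d$, and
\begin{equation}\label{eq:sum}
\sum_{i\in\ZZ/r}\phi_a(m+i\nu)=0 .
\end{equation}
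Let $a,b\in\Pic(Y)$ and $c\in\Pic(Y)^{d-1}$. If $(a,c)$ and $(b,c)$ are proper, so is $(a+b,c)$, and
\begin{equation}\label{eq:add}
\phi_{a+b,c}(m)=\phi_{a,c}(m)+\phi_{b,c}(m-a).
\end{equation}
\end{lemma}

\begin{proof}
The symmetry is clear. The Koszul isomorphism carries $t(\OO_Z(m))$ to the alternating product of the $t(m-\sum_{j\in I}a_j)$, so \eqref{eq:sum} follows from \eqref{eq:t}.

For \eqref{eq:add}, choose general sections $s,s'$ of $a,b$ and a general tuple of sections of $c$, with zero scheme $C$. Then $ss'$ and this tuple show that $(a+b,c)$ is proper. Let $Z,Z',Z''$ be cut out on $C$ by $s,s',ss'$. The injections
$$
\OO_C(m-a-b)\xrightarrow{\ s'\ }\OO_C(m-a)\xrightarrow{\ s\ }\OO_C(m)
$$
give an exact sequence $0\to\OO_{Z'}(m-a)\to\OO_{Z''}(m)\to\OO_Z(m)\to0$. By the multiplicativity of $1_\Fc$, we get
$$
\kappa_{a+b,c}(m)=\kappa_{a,c}(m)\otimes\kappa_{b,c}(m-a)
$$
after cancelling $D(\OO_C(m-a))$ against its inverse.
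\end{proof}

\subsection{The generator $\varXi$}
Call $a\in\Pic(Y)$ \emph{good} if $(a+i_1\nu,\dots,a+i_d\nu)$ is proper for all $i_1,\dots,i_d$. This holds if all $a+i\nu$ are base point free. For good $a$, consider
\begin{equation}\label{eq:Xi}
\varXi=\bigotimes_{(i_1,\dots,i_d)\in(\ZZ/r)^d}\kappa_{a+i_1\nu,\dots,a+i_d\nu}(0).
\end{equation}
For each non-empty $I$, the factors indexed by $I$ form the $(\pm r^{d-1})$-th power of $\bigotimes_iD(-|I|a+i\nu)$, which we trivialize by $t(-|I|a)$. Thus $\varXi$ is a generator of $D(\OO_Y)^{r^d}$, defined modulo $\mu$.

\begin{theorem}\label{thm:Xi}
The generator $\varXi$ is independent of the good class $a$, and $\|\varXi\|_Q=1$. It is unchanged when $Y$ is replaced by $\widetilde Y$, and it varies holomorphically in smooth projective families.
\end{theorem}

\begin{proof}
The norm is $1$ by Lemma~\ref{lem:kappa} and Proposition~\ref{prop:norm}\,(2). The coefficient of $\varXi$ with respect to $e(0)^{r^d}$ is $\sum\phi_{a+i_1\nu,\dots,a+i_d\nu}(0)$.

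Choose $h$ such that all $h+i\nu$ are very ample. Suppose that $(a+i\nu,c)$ is proper for all $i$. Then so is $(h+i\nu,c)$. By \eqref{eq:add} and \eqref{eq:sum},
$$
\sum_i\phi_{a+h+i\nu,c}(0)
=\sum_i\phi_{a+i\nu,c}(0)+\sum_i\phi_{h,c}(-a-i\nu)
=\sum_i\phi_{a+i\nu,c}(0).
$$
The same holds with $a$ and $h$ exchanged. We may therefore replace $a$ by $h$ in one position after another. This proves the independence.

General sections of the $h+i_j\nu$ have their common zeros where $\rho$ is an isomorphism. So \eqref{eq:Xi} for $h$ on $Y$ agrees with \eqref{eq:Xi} for $\rho^*h$ on $\widetilde Y$. In a family, take $h$ sufficiently relatively ample. The sections then extend locally on the base, and holomorphy follows from base change.
\end{proof}

For surfaces, two of the four factors suffice after a twist.

\begin{lemma}\label{lem:two}
Let $d=r=2$, let $a$ be good and put $a'=a+\nu$. After trivializing $D(\pm a)\otimes D(\pm a')$ by $t(\pm a)$, one has
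$$
\varXi^{-1}=\pm\,\kappa_{a,a}(a)\otimes\kappa_{a',a'}(a').
$$
\end{lemma}

\begin{proof}
Let $c\in\{a,a'\}$. Apply \eqref{eq:add} at $m=a$ to both sides of $a+a=a'+a'$. Since $\phi(m+\nu)=-\phi(m)$ by \eqref{eq:sum}, we obtain
$$
\phi_{a,c}(0)+\phi_{a',c}(0)=\phi_{a',c}(a)-\phi_{a,c}(a).
$$
Sum over $c$. The left side gives the coefficient of $\varXi$. By symmetry, the right side gives $\phi_{a',a'}(a)-\phi_{a,a}(a)=-\phi_{a',a'}(a')-\phi_{a,a}(a)$.
\end{proof}

\section{An algebraic expression of the analytic torsion}

\subsection{Free resolutions and fixed subspaces}
Let the group $G$ of $r$-th roots of unity act diagonally on a polynomial ring $S$, and put $\PP=\operatorname{Proj}S$. Let $X\subset\PP$ be an invariant subvariety with rational singularities on which $G$ acts freely, and let $p\colon X\to Y=X/G$ be the quotient map. Then $p_*\OO_X=\bigoplus_{j\in\ZZ/r}N^j$, where $g\in G$ acts on $N^j$ by $g^j$, and multiplication gives $N^r\cong\OO_Y$. Equivariant vector bundles on $X$ are pullbacks $p^*E$, and the $j$-th isotypic part of the cohomology of $p^*E$ has determinant $\lambda(E\otimes N^j)$.

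Let $F$ be a finite equivariant graded free resolution of the coordinate ring of $X$, with homogeneous bases of eigenvectors, and let $\widetilde F$ be the associated complex on $\PP$. The cohomology groups of the $\OO_\PP(k)$ have bases of Laurent monomials. Through $\widetilde F(k)$, these give a generator $e_j(k)$ of the determinant of the $j$-th isotypic part of $H^*(X,\OO_X(k))$, for every $k\in\ZZ$. Put
$$
e_F=e_0(0)\otimes e_1(0)^{-1}\in D(\OO_Y).
$$

For an exact complex $C$ of vector spaces with bases, we define $\det C$, up to sign, by requiring that the canonical isomorphism $\bigotimes_i(\det C_i)^{(-1)^i}\cong\CC$ send the basis element to $(\det C)^{-1}$. For $C_1\to C_0$ this is the usual determinant.

Let $g\ne1$, and let $\zeta$ be an eigenvalue of $g$ on $S_1$. Let $U_\zeta\subset S_1$ be the sum of the other eigenspaces. It cuts out a linear subspace $\PP_\zeta$ fixed by $g$, which is disjoint from $X$. Hence the degree $k$ part of $F/U_\zeta F$ is exact for $k\gg0$. Denoting its isotypic parts by an index $j$, we put
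$$
\delta_{g,\zeta}(k)=\sum_{j\in\ZZ/r}g^j\log\bigl|\det(F/U_\zeta F)_{k,j}\bigr|,
\qquad
\varPi_{g,\zeta}(T)=\det(1-gT\,|\,U_\zeta).
$$
Since $\zeta$ is not an eigenvalue on $U_\zeta$, the operator $\varPi_{g,\zeta}(T)$ is invertible on the space $\zeta^k\CC[k]$ of functions of $k$.

\begin{theorem}\label{thm:loc}
For $k\gg0$, $\delta_{g,\zeta}$ agrees with an element of $\zeta^k\CC[k]$. Denoting this element by the same symbol, one has
\begin{equation}\label{eq:loc}
\log\|e_F\|_Q=-\frac1r\sum_{g\ne1}(1-g^{-1})\sum_\zeta\bigl(\varPi_{g,\zeta}(T)^{-1}\delta_{g,\zeta}\bigr)(0).
\end{equation}
\end{theorem}

\begin{proof}
{\em (Step 1)} Fix $g\neq1$. For a vector bundle $E$ on $Y$ and generators $e_j\in\lambda(E\otimes N^j)$, put
$$
\ell_g(e)=\sum_{j\in\ZZ/r}g^j\log\|e_j\|_Q .
$$
Since $\sum_jg^j=0$, this is a linear combination of the numbers $\log\|e_j\otimes e_{j+1}^{-1}\|_Q$. By Proposition~\ref{prop:norm}, it is independent of the metrics and additive in exact sequences. Twisting $p^*E$ by a character $\psi$ of $G$ multiplies it by $\psi(g)$. Put $u_g(k)=\ell_g(e(k))$. Fourier inversion on $G$ gives
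\begin{equation}\label{eq:Fourier}
\log\|e_F\|_Q=\frac1r\sum_{g\ne1}(1-g^{-1})u_g(0).
\end{equation}

{\em (Step 2)} Let $K$ be the Koszul complex on $\PP$ with terms $\bigwedge^iU_\zeta\otimes\OO(-i)$. The total complex of $K\otimes\widetilde F(k)$ maps quasi-isomorphically to both
$$
K\otimes\OO_X(k)\qquad\text{and}\qquad\widetilde F(k)|_{\PP_\zeta}.
$$
All three complexes are exact, since $X\cap\PP_\zeta=\emptyset$. So the isotypic determinants of their cohomology have canonical trivializations, which correspond to each other. Let $c_j\in\CC^*$ be the value of the monomial generator of the $j$-th determinant for $K\otimes\widetilde F(k)$.

On $K\otimes\OO_X(k)$, this generator becomes the alternating product of the generators $e(k-i)$, twisted by the characters occurring in $\bigwedge^iU_\zeta$. By Step 1,
$$
\sum_jg^j\log|c_j|=\bigl(\varPi_{g,\zeta}(T)u_g\bigr)(k).
$$

On the other hand, every twist of the resolution $K\to\OO_{\PP_\zeta}$ is defined over $\ZZ$, together with its grading by characters. The monomials are $\ZZ$-bases of all the cohomology groups involved. So the monomial generator for $K\otimes\widetilde F(k)$ becomes, up to sign, the monomial generator for $\widetilde F(k)|_{\PP_\zeta}$. For $k\gg0$ this means $c_j^{-1}=\pm\det(F/U_\zeta F)_{k,j}$. Therefore
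\begin{equation}\label{eq:rec}
\varPi_{g,\zeta}(T)u_g=-\delta_{g,\zeta}\qquad(k\gg0).
\end{equation}

{\em (Step 3)} Repeat Step 2 with $S_1$ in place of $U_\zeta$. Now $K$ is exact over $\ZZ$, so $c_j=\pm1$ for every $k\in\ZZ$. Thus $\det(1-gT\,|\,S_1)\,u_g=0$ on all of $\ZZ$. It follows that $u_g=\sum_\zeta u_{g,\zeta}$, where $u_{g,\zeta}\in\zeta^k\CC[k]$ is annihilated by $\varPi_{g,\zeta'}(T)$ for all $\zeta'\ne\zeta$.

By \eqref{eq:rec}, $\delta_{g,\zeta}=-\varPi_{g,\zeta}(T)u_{g,\zeta}$ for $k\gg0$. This proves the first assertion and determines $u_{g,\zeta}$. Substituting into \eqref{eq:Fourier} gives \eqref{eq:loc}.
\end{proof}

For $r=2$ we have $\delta_{-1,1}=P_+$ and $\delta_{-1,-1}=(-1)^kP_-$. The corresponding operators are $(1+T)^{n_-}$ and $(1-T)^{n_+}$, and multiplication by $(-1)^k$ conjugates $1-T$ to $1+T$. Hence $P_\pm$ are polynomials, and \eqref{eq:loc} becomes
\begin{equation}\label{eq:r2}
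\|e_F\|_Q^{-2^{d+1}}=R_+(F)R_-(F).
\end{equation}

\subsection{Ricci-flat manifolds}\label{sec:Ricci}

\begin{corollary}\label{cor:Ricci}
Let $Y$ be a projective manifold of even dimension $d$ with a Ricci-flat K\"ahler metric, and let $N=K_Y$ have order $r$. Then
$$
\tau(Y)=\|\varXi\|_{L^2}^{-1/r^d}.
$$
For every equivariant embedding of the canonical cover and every $F$ as above, $\log\bigl(\tau(Y)\|e_F\|_{L^2}\bigr)$ equals the right side of \eqref{eq:loc}.
\end{corollary}

\begin{proof}
The induced metric on $K_Y$ is flat, hence a constant multiple of the metric of $N$. Serre duality identifies the spectrum on $K_Y$-valued $(0,q)$-forms with the spectrum on $(0,d-q)$-forms. Since $\sum_q(-1)^q\zeta_q=0$ and $d$ is even, we get $\tau(N)=\tau(Y)^{-1}$. Thus
\begin{equation}\label{eq:QL2}
\|\cdot\|_Q=\tau(Y)\,\|\cdot\|_{L^2}\quad\text{on }D(\OO_Y).
\end{equation}
Now apply Theorems~\ref{thm:Xi} and \ref{thm:loc}.
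\end{proof}

Let $X$ be as in Theorem~\ref{thm:2} or \ref{thm:3}. Then $r=2$ and $\chi(\OO_Y)=1$, so $H^d(\OO_X)$ is anti-invariant and $N\cong K_Y$. We identify
\begin{equation}\label{eq:Serre}
D(\OO_Y)=H^d(X,\OO_X)^\vee=H^0(X,K_X)
\end{equation}
by Serre duality, using the algebraic trace $\pm(2\pi i)^{-d}\int_X$. Then $\varXi$ is a pluricanonical form of weight $2^d$, defined up to sign. We define $\omega_F$ as the image of $e_F$.

Suppose that $X$ is a complete intersection and $F$ is the Koszul complex of its equations. Then $e_0(0)=1$, and $e_1(0)$ corresponds to the inverse of the product of all coordinates, which has trace $\pm1$ on $\PP$. The trace is compatible with adjunction, so $\pm\omega_F$ is the residue of the equations.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The class dual to a canonical form $\omega$ has harmonic representative $\pm(2\pi)^d\,\overline\omega/\int_X\omega\wedge\overline\omega$. On $X$, the squared $L^2$-norms of $1$ and $\overline\omega$ are $\Vol(X)$ and $\int_X\omega\wedge\overline\omega$. Passing to $Y$ halves both. Hence, as an element of $D(\OO_Y)$,
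$$
\|\omega\|_{L^2}^2=\frac{\Vol(X)}{(2\pi)^{2d}}\int_X\omega\wedge\overline\omega .
$$
Combine this with \eqref{eq:QL2} and \eqref{eq:r2}.
\end{proof}

\subsection{Intersections of quadrics}
Let $d$ be even, and let $X\subset\PP^{2d+1}$ be given by $A_i(x)+B_i(y)=0$ $(0\le i\le d)$, where $A_i,B_i$ are quadratic forms in $d+1$ variables. Assume that $X$ is smooth of dimension $d$ and that $R(A)R(B)\ne0$. The resultant is normalized by $R(x_0^2,\dots,x_d^2)=1$. Let $\omega$ be the residue of the equations.

\begin{proposition}\label{prop:quadrics}
One has $\varXi^2=R(A)R(B)\,\omega^{\otimes2^{d+1}}$.
\end{proposition}

\begin{proof}
Let $F$ be the Koszul complex. By Cayley's theorem \cite[Chaps.\,3, 13]{GKZ}, the Koszul complex of $d+1$ forms in $d+1$ variables has, in each large degree, determinant equal to the resultant up to sign. The involution acts by $1$ on $(F|_{y=0})_k$ and by $(-1)^k$ on $(F|_{x=0})_k$. Hence $P_+=\log|R(A)|$ and $P_-=\log|R(B)|$. Since $n_\pm=d+1$, we get $R_+(F)=|R(A)|$ and $R_-(F)=|R(B)|$.

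By \eqref{eq:r2} and Theorem~\ref{thm:Xi}, the ratio $c$ of the two sides has modulus $1$. It is holomorphic on the connected space of allowed $(A,B)$, so it is constant. It remains to show that $c>0$ in one case.

The equations $x_i^2-y_i^2=0$ define a union of $2^{d+1}$ real linear spaces. Any $d$ general real linear forms, each involving only $x$ or only $y$, cut out $2^{d+1}$ distinct real points on this union. This persists for real $(A,B)$ nearby. For such $(A,B)$, the frames $\theta$ needed in \eqref{eq:Xi}, with $p^*a=\OO_X(1)$, can be chosen real. Hence $\varXi$ is a real multiple of $e_F^{2^d}$. As $R(A)R(B)$ is real and close to $1$, we get $c>0$.
\end{proof}

Since the resultant is irreducible, $\varXi^2$ has no single-valued holomorphic root over this family. In this sense the weight $2^{d+1}$ cannot be lowered.

\section{An algebraic expression of $\Phi$ in every model}

In this section $Y$ is an Enriques surface with at most RDP's, and $d=r=2$.

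\subsection{A comparison of $\Phi$ and $\varXi$}

\begin{theorem}\label{thm:PhiXi}
For every non-zero canonical form $\omega$ on $X$ and every marking $\alpha$,
$$
\Phi(\alpha(\omega))\,\omega^{\otimes4}=\pm(2/\pi^2)^4\,\varXi .
$$
\end{theorem}

\begin{proof}
The square of the left side is independent of $\omega$ and $\alpha$. By Theorem~\ref{thm:Xi}, the square of the right side also depends only on $Y$, and we may assume $Y$ smooth. Both squares are holomorphic on the Kuranishi space of $Y$; the Kuranishi family is projective because $H^2(\OO_Y)=0$. By Theorem~\ref{thm:KMY} and Proposition~\ref{prop:quadrics}, they agree on the dense set of surfaces with a smooth model as in \eqref{eq:KMY}. Hence they agree everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Take Quillen norms in Theorem~\ref{thm:PhiXi} with $\omega=\omega_F$. By Theorem~\ref{thm:Xi} and \eqref{eq:r2}, we get $|\Phi(\alpha(\omega_F))|^2=(2/\pi^2)^8R_+(F)R_-(F)$. Substitute this into \eqref{eq:Pet}.
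\end{proof}

\begin{corollary}
A smooth Enriques surface with a Ricci-flat K\"ahler metric satisfies
$$
\tau(Y)\Vol(Y)^{1/2}=4\,\|\Phi(Y)\|^{-1/4}.
$$
\end{corollary}

\begin{proof}
Theorems~\ref{thm:2} and \ref{thm:3} give $\tau(Y)^2\Vol(X)\|\Phi(Y)\|^{1/2}=32$, and $\Vol(X)=2\Vol(Y)$.
\end{proof}

\subsection{The residue pairing}\label{sec:residue}
Let $L$ be ample with $L^2=2n$. We have $V_+=H^0(L)$ and $V_-=H^0(L\otimes N)$. Both have dimension $n+1$, by Riemann--Roch and the vanishing theorem on the minimal resolution.

\begin{lemma}\label{lem:mobile}
The linear system $|L|$ has no fixed curve. Consequently $L$ is good.
\end{lemma}

\begin{proof}
On the minimal resolution, write the pullback of $L$ as $\widetilde L=M+C$, with moving part $M$ and fixed part $C$. Then $M$ is nef and $h^0(M)=n+1$. If $M^2>0$, Riemann--Roch gives $M^2=2n$, so $\widetilde L\cdot M\ge2n$. If $M^2=0$, then $M$ is $n$ times the class of an elliptic pencil. That class is divisible by $2$ \cite[Chap.\,VIII, Sect.\,17]{BPV}, so again $\widetilde L\cdot M\ge2n$.

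In both cases $\widetilde L\cdot C\le0$, so $C$ is contracted in $Y$. The same applies to $L\otimes N$, which gives the last assertion.
\end{proof}

Let $Z=\{x_0=x_1=0\}\subset X$ be finite, and split it as $Z'\amalg\iota(Z')$. The space $W=H^0(Z',\Lc|_{Z'})$ has dimension $2n$. By local duality, the Grothendieck residue defines a non-degenerate symmetric form
$$
\beta(f,h)=\sum_{P\in Z'}\Res_P\left[\begin{matrix}fh\,\omega\\x_0,\ x_1\end{matrix}\right]
\qquad(f,h\in W).
$$
For local duality and the residue theorem, see \cite[Chap.\,5]{GH}, and \cite{Li} in the presence of singular points.

The Koszul resolution $0\to\Lc^{-1}\to\OO_X^2\to\Lc\to\Lc|_Z\to0$ gives an exact sequence
$$
0\to\CC^2\to H^0(\Lc)\to H^0(\Lc|_Z)\to H^2(\Lc^{-1})\to H^2(\OO_X)^2\to0 .
$$
Using $\omega$, identify $H^2(\Lc^{-1})$ with $H^0(\Lc)^\vee$ and $H^2(\OO_X)$ with $\CC$. By the residue theorem, the middle map is, up to sign, the residue pairing summed over all of $Z$. Since $\omega$ is anti-invariant, the residues at $P$ and $\iota(P)$ are equal when $f,h$ have opposite parity, and they cancel when $f,h$ have the same parity.

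Both eigenspaces of $H^0(\Lc|_Z)$ restrict isomorphically to $W$. So the invariant and anti-invariant parts of the sequence are
\begin{gather}
0\to\CC^2\xrightarrow{(x_0,x_1)}V_+\to W\xrightarrow{\ 2\beta\ }V_-^\vee\to0,\label{eq:plus}\\
0\to V_-\to W\xrightarrow{\ 2\beta\ }V_+^\vee\xrightarrow{(x_1,-x_0)}\CC^2\to0.\label{eq:minus}
\end{gather}
In particular, $V_+/\langle x_0,x_1\rangle$ and $V_-$ are orthogonal complements of each other in $W$.

Choose a $\beta$-orthonormal basis of $W$, with exterior product $\mathbf w$. Choose $y_j^*\in W$ with $\beta(y_i,y_j^*)=\delta_{ij}$, and define $\sigma\in\CC^*$ by
\begin{equation}\label{eq:sigma}
x_2\wedge\dots\wedge x_n\wedge y_0^*\wedge\dots\wedge y_n^*=\sigma\,\mathbf w .
\end{equation}
We define $\Gamma_+=\sigma^2$. We may take the $y_j^*$ in the span of any $n+1$ basis vectors on which the minor of $(y_0,\dots,y_n)$ is non-zero. Then $\pm\sigma$ is the complementary minor of $(x_2,\dots,x_n)$ divided by this minor. If $Z$ is reduced, the functionals $f\mapsto f(P_j)/\sqrt{J_j}$ are orthonormal coordinates, and we recover \eqref{eq:Gamma}.

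\begin{proposition}\label{prop:Gamma}
One has $\varXi=\pm2^{-4}\,\Gamma_+\Gamma_-\,\omega^{\otimes4}$.
\end{proposition}

\begin{proof}
Choose $x_2^*,\dots,x_n^*\in W$ with $\beta(x_i,x_j^*)=\delta_{ij}$ for $i,j\geq2$. Since $\beta(x_i,y_j)=0$, the matrix of $\beta$ between the bases $(x_i,y_j^*)$ and $(x_i^*,y_j)$ is unitriangular. Hence
\begin{equation}\label{eq:sigma2}
x_2^*\wedge\dots\wedge x_n^*\wedge y_0\wedge\dots\wedge y_n=\sigma^{-1}\mathbf w .
\end{equation}

Let $\mathbf x,\mathbf y$ be the exterior products of the bases of $V_+,V_-$, and let $\mathbf x^\vee,\mathbf y^\vee$ be their duals. By \eqref{eq:sigma}, the sequence \eqref{eq:plus} sends $\mathbf x\otimes\mathbf y^\vee$ to $\pm2^{-n-1}\sigma\,\mathbf w$. By \eqref{eq:sigma2}, the sequence \eqref{eq:minus} sends $\mathbf y\otimes\mathbf x^\vee$ to $\pm2^{-n+1}\sigma^{-1}\mathbf w$.

The function equal to $1$ near $Z'$ and to $-1$ near $\iota(Z')$ is a frame of $N$ with square $1$. So the generator $1_\Fc$ for $\Fc=L|_{Z/\iota}$ is $\mathbf w\otimes\mathbf w^{-1}$. Dividing the two relations above, we obtain
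$$
\kappa_{L,L}(L)=\pm\frac4{\Gamma_+}\cdot
\frac{\mathbf x}{\mathbf y}\otimes\omega^{-2}\otimes\frac{\mathbf y^\vee}{\mathbf x^\vee}
\ \in\ D(L)\otimes D(\OO_Y)^{-2}\otimes D(L^{-1}).
$$
Replacing $L$ by $L'=L\otimes N$ exchanges $V_+$ and $V_-$, so
$$
\kappa_{L',L'}(L')=\pm\frac4{\Gamma_-}\cdot
\frac{\mathbf y}{\mathbf x}\otimes\omega^{-2}\otimes\frac{\mathbf x^\vee}{\mathbf y^\vee}.
$$
In the product of these two elements, the first factors combine to $t(L)$ and the last factors combine to $t(L^{-1})$. Lemmas~\ref{lem:two} and \ref{lem:mobile} now give $\varXi^{-1}=\pm16\,(\Gamma_+\Gamma_-)^{-1}\omega^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Theorem~\ref{thm:PhiXi} and Proposition~\ref{prop:Gamma} give the first formula. The second then follows from \eqref{eq:Pet}.
\end{proof}

\section{Three classical models}

In each example we assume that $X$ is a $K3$ surface with at most RDP's on which $\iota$ acts freely.

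\subsection{Horikawa's model}
Let $X$ be the double cover of $\PP^1\times\PP^1$ given by $w^2=\sum a_{ij}u^iv^j$, where $0\le i,j\le4$ and $i+j$ is even. Let $\iota(u,v,w)=(-u,-v,-w)$ and $\omega=du\wedge dv/w$. For $\Lc=\OO(1,1)$ we have $n=1$, with bases $1,uv$ of $V_+$ and $u,v$ of $V_-$.

The sections $u,v$ vanish over $(0,0)$ and $(\infty,\infty)$. In the frames $1$ and $uv$ at these points, $J_1^2=a_{00}$, $J_2^2=a_{44}$, and the determinant in \eqref{eq:Gamma} is $1$. Thus $\Gamma_-^2=a_{00}a_{44}$, and likewise $\Gamma_+^2=a_{04}a_{40}$. Hence
\begin{equation}\label{eq:Horikawa}
\Phi(\alpha(\omega))^2=\pi^{-16}\,a_{00}\,a_{04}\,a_{40}\,a_{44}.
\end{equation}

\subsection{Hypersurfaces in $(\PP^1)^3$}
Let $X$ be given by $f=\sum a_{ijk}u^iv^jz^k=0$, where $0\le i,j,k\le2$ and $i+j+k$ is even. Let $\iota(u,v,z)=(-u,-v,-z)$ and $\omega=du\wedge dv/(\partial f/\partial z)$. Write $f=f_0+f_1z+f_2z^2$. Then $w=\partial f/\partial z$ satisfies $w^2=f_1^2-4f_0f_2$ on $X$, and $f_1$ vanishes at the four fixed points of $\PP^1\times\PP^1$. By \eqref{eq:Horikawa},
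$$
\Phi(\alpha(\omega))^2=(2/\pi^2)^8\prod_{i,j,k\in\{0,2\}}a_{ijk}.
$$

\subsection{Three quadrics}
We compute $\Gamma_+$ directly for a general model as in \eqref{eq:KMY}. On $x_0=x_1=0$ we put $x_2=1$. Then $\pm J_j$ is the Jacobian determinant of $B$ at $P_j$. A linear change of the equations multiplies both $\Gamma_+^2$ and $R(B)$ by the fourth power of its determinant. A linear change of $y$ multiplies both by the eighth power. We may therefore assume that the points are defined by
$$
y_1^2-y_0^2=0,\qquad y_2^2-y_0^2=0,\qquad q(y)=1,
$$
where the three left sides are the $B_i$.

The points are $P_j=t_j(1,\pm1,\pm1)$ with $t_j^{-2}=q(1,\pm1,\pm1)$. One finds $J_j=\pm8t_j$ and $\det(P_1,P_2,P_3)=\pm4t_1t_2t_3$. Hence $\Gamma_+=\pm4/(t_1t_2t_3t_4)$, and Poisson's product formula for the resultant gives
$$
\Gamma_+^2=16\prod q(1,\pm1,\pm1)=16R(B).
$$
Symmetrically, $\Gamma_-^2=16R(A)$. Together with Proposition~\ref{prop:Gamma}, this gives a second proof of Proposition~\ref{prop:quadrics} for $d=2$.

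\end{document}
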